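\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sl}{S_{\mathrm{loc}}}
\newcommand{\one}{\mathbf{1}}

\title{Branching Brownian motion and its expectation\\ in an arbitrary environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a branching Brownian motion with an arbitrary domain, an arbitrary locally bounded killing rate and an arbitrary subquadratic branching rate. We ask what the expected mass says about the actual mass $N_t$. If the branching rate is bounded and $E[N_t]=e^{\Lambda t-D(t)}$ with $\Lambda>0$ and $D(t)=o(t)$, then $\log N_t=\Lambda t-(1+o(1))D(t)+O(\log t)$ almost surely on local survival. For regularly varying $D$ the error is at most an explicit multiple of $D(D(t))$. If $\log E[N_t]$ is regularly varying of index $\alpha\ge1$, then $\log N_t/\log E[N_t]$ is asymptotically between $\kappa(\alpha)$ and $1$, where $\kappa$ is explicit, $\kappa(1)=1$ and $\kappa(2)=(\sqrt2-1)/2$. Both constants are optimal in every dimension $d\ge2$. In stationary environments, local survival may be replaced by survival. As an application we prove the strong law of large numbers among hard Poissonian obstacles, which solves a problem of \"Oz.

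\medskip\noindent\emph{Keywords:} branching Brownian motion, law of large numbers, parabolic Anderson model, hard obstacles, nodal domains.

\noindent\emph{MSC 2020:} 60J80, 60K37, 60F15, 60J65.
\end{abstract}

\section{Introduction}

The expected mass of a branching Brownian motion (BBM) in an inhomogeneous environment solves a linear heat equation with a potential, and its growth is known for many random environments. The mass itself is harder to study, because the expectation may be carried by lines of descent that are too unlikely to occur. Laws of large numbers comparing the two have been proved one environment at a time. Among Poissonian obstacles, mild traps were treated in \cite{E08,O21} and soft killing in \cite{O23}. Hard killing was left open in \cite[Problem 5]{O23}.

Our goal is to show that such laws need no information about the environment. The function $t\mapsto E[N_t]$ alone determines the almost sure growth of the mass up to an explicit error, and we identify the worst case exactly. The proof does not search for clearings. It extracts from the spectral expansion of the mean a nodal domain of one Dirichlet eigenfunction, and shows that this domain is colonized once the population near the origin is large enough.

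\subsection{The model}

\textbf{1. Environment.} An \emph{environment} in $\R^d$, $d\ge1$, is a triple $(O,b,V)$. Here $O$ is a connected open set containing the origin, and $b,V:\R^d\to[0,\infty)$ are Borel functions such that
\begin{equation}\label{growth}
V\text{ is locally bounded},\qquad b(x)\le C(1+|x|)^p\quad\text{for some }p\in[0,2).
\end{equation}
The bound on $p$ keeps the mean finite. We assume no regularity of $\partial O$.

\medskip\noindent\textbf{2. Branching Brownian motion.} The process $Z$ starts from one particle at the origin. Particles perform independent Brownian motions. A particle at $x$ splits in two at rate $b(x)$ and dies at rate $V(x)$. It also dies when it leaves $O$. We write $Z_t(A)$ for the number of particles in $A$ at time $t$, and
\[
N_t=Z_t(\R^d),\qquad m(t)=E[N_t],\qquad F(t)=\log m(t).
\]
The events of survival and of local survival are $S=\{N_t\ge1\text{ for all }t\}$ and
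\[
\Sl=\{\text{some compact subset of $O$ is occupied at arbitrarily large times}\}.
\]
For a bounded open $U\subseteq O$, let $\lambda_U$ be the largest Dirichlet eigenvalue of $\frac12\Delta+b-V$ in $U$. Put $\Lambda=\sup_U\lambda_U$. We work in the supercritical case $\Lambda\in(0,\infty]$. We shall see that then $F(t)/t\to\Lambda$ and $P(\Sl)>0$.

\subsection{History}

Sznitman \cite{S93,S98} determined the quenched survival probability of one Brownian particle among Poissonian obstacles. For the corresponding BBM with branching rate $\beta$ outside the traps, this gives
\begin{equation}\label{szn}
F(t)=\beta t-(c(d,\nu)+o(1))\frac{t}{(\log t)^{2/d}},\qquad c(d,\nu)=\lambda_*\Big(\frac{\nu\omega_d}{d}\Big)^{2/d}.
\end{equation}
Here $\nu$ is the intensity, $\omega_d$ is the volume of the unit ball, and $\lambda_*$ is the principal Dirichlet eigenvalue of $-\frac12\Delta$ in that ball. Engl\"ander \cite{E08} proved that $\log N_t$ has the same expansion in probability when traps only slow down the branching. \"Oz made this an almost sure statement in \cite{O21}, and proved the weak law under soft killing for $d\ge2$ in \cite{O23}. These proofs use the size and position of the clearings of the Poisson process.

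For general branching diffusions, Engl\"ander and Kyprianou \cite{EK} showed that $\Lambda$ governs the exponential rate of local growth. Strong laws such as \cite{EHK} require a suitably integrable ground state, which is not available among Poissonian obstacles. For unbounded rates, the mass and its mean can differ already at leading order. This was shown for $b(x)=\beta|x|^p$ in \cite{BBHHR}, and for branching random walk in a Pareto potential by Ortgiese and Roberts \cite{OR}. K\"onig \cite{K} surveys the comparison between the particle system and its mean, the parabolic Anderson model.

We borrow two ideas from this literature. The first is to build up a large population in a good region before following the first moment; see \cite{E08,O23}, and \cite{CP}, whose word ``seed'' we also use. The second is the successive colonization of islands, as in the lilypad model of \cite{OR}. What is new is that eigenfunctions can play the role of the islands in every environment, and that the resulting bounds are optimal.

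\subsection{Outline}

Section~\ref{s2} states the results. Section~\ref{s3} describes the mean in terms of seeds, and Section~\ref{s4} proves the key lemma on their colonization. Theorems~\ref{t1} and~\ref{t2} are proved in Section~\ref{s5}, Theorem~\ref{t3} in Section~\ref{s6}, and Theorem~\ref{t4} in Section~\ref{s7}. Section~\ref{s8} lists further problems.

\section{Main Results}\label{s2}

When $b$ is bounded, $\Lambda$ is finite and we define
\[
D(t)=\Lambda t-F(t),\qquad L(t)=\max\{F(2t)-2F(t),0\}.
\]
We shall see that $D(t)=o(t)$ and $L(t)\le D(t)+O(\log t)$.

\begin{theorem}[Strong law in an arbitrary environment]\label{t1}
Let $b$ be bounded and $\Lambda>0$. There is a constant $C$ such that, almost surely on $\Sl$, for all large $t$,
\begin{equation}\label{main}
-C\log t\le \log E[N_t]-\log N_t\le (2+o(1))\,D\Big(\frac{L(t)}{2\Lambda}\Big)+C\log t .
\end{equation}
In particular,
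\begin{equation}\label{second}
\log N_t=\Lambda t-(1+o(1))D(t)+O(\log t).
\end{equation}
If $D$ is regularly varying of index $\gamma\in(0,1]$, then almost surely on $\Sl$,
\begin{equation}\label{third}
\limsup_{t\to\infty}\frac{\log E[N_t]-\log N_t}{D(D(t))}\le K(\gamma,\Lambda):=2\Big(\frac{1-\gamma}{2\Lambda}\Big)^{\gamma}.
\end{equation}
\end{theorem}

For $\alpha\ge1$ put
\[
\kappa(\alpha)=\bigg(\sup_{0<\xi<1}\frac{\xi^{\alpha-1}(1-\xi)}{1+\xi^\alpha}\bigg)^{\alpha-1}.
\]
Then $\kappa(1)=1$, $\kappa(2)=(\sqrt2-1)/2$, and $0<\kappa(\alpha)<1$ for all $\alpha>1$.

\begin{theorem}[Unbounded branching rates]\label{t2}
Let $\Lambda>0$, and let $F$ be regularly varying of index $\alpha\ge1$. Almost surely on $\Sl$,
\[
\kappa(\alpha)\le\liminf_{t\to\infty}\frac{\log N_t}{\log E[N_t]}\le\limsup_{t\to\infty}\frac{\log N_t}{\log E[N_t]}\le1 .
\]
In particular, $\log N_t\sim\log E[N_t]$ if $\alpha=1$.
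\end{theorem}

\begin{theorem}[Optimality]\label{t3}
Let $d\ge2$.

(a) For every $\alpha>1$ there is an environment with $F(t)\sim t^\alpha$ in which $\log N_t/\log E[N_t]\to\kappa(\alpha)$ almost surely on $\Sl$.

(b) For every $\gamma\in(0,1)$ and $\Lambda\in(0,\infty)$ there is an environment with bounded $b$ and $D(t)\sim t^\gamma$ in which the ratio in \eqref{third} converges to $K(\gamma,\Lambda)$ almost surely on $\Sl$.
\end{theorem}

For a random environment $\omega$ with law $\mathbb P$, let $P^\omega$ be the quenched law of the BBM and $\widehat P^\omega=P^\omega(\,\cdot\mid S)$. We now allow $O$ to be disconnected, and $\Lambda$ refers to the component of the origin.

\begin{theorem}[Stationary environments and hard obstacles]\label{t4}
(a) Let $(O,b,V)$ be stationary under translations, satisfy \eqref{growth} almost surely, and have $\mathbb E[b(0)]<\infty$. For almost every $\omega$ with $0\in O$ and $\Lambda>0$, we have $P^\omega(S\setminus\Sl)=0$. Thus the conclusions of Theorems~\ref{t1} and~\ref{t2} hold $\widehat P^\omega$-almost surely.

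(b) Let $d\ge2$, $b\equiv\beta>0$ and $V\equiv0$. Let $O$ be the complement of the closed balls of radius $a$ centered at the points of a Poisson process of intensity $\nu$. For almost every $\omega$ in which the origin lies in an unbounded component of $O$, we have $P^\omega(S)>0$ and
\[
\frac{\beta t-\log N_t}{\beta t-\log E^\omega[N_t]}\longrightarrow1\qquad\widehat P^\omega\text{-a.s.}
\]
There is $a_0(d,\nu)>0$ such that, if in addition $a\le a_0$, then
\begin{equation}\label{hard}
\lim_{t\to\infty}(\log t)^{2/d}\Big(\frac{\log N_t}{t}-\beta\Big)=-c(d,\nu)\qquad\widehat P^\omega\text{-a.s.}
\end{equation}
\end{theorem}

\begin{remark}[Robustness]\rm
Statement \eqref{hard} is the strong form of the law expected in \cite[Problem 5]{O23}. Theorems~\ref{t1} and~\ref{t4}(a) also explain why mild, soft and hard traps lead to the same formula: the mass inherits it from the mean. For instance, together with \eqref{szn} they give \eqref{hard} under soft killing in every dimension $d\ge1$.
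\end{remark}

\begin{remark}[Transfer from the linear model]\rm
The right side of \eqref{main} is $o(L(t))+O(\log t)$, so every result about $F$ at this precision is a result about $\log N_t$. Suppose also that $L(t)/\log t\to\infty$, and that sets $A_t$ satisfy $E[Z_t(A_t)]\le e^{-\varepsilon L(t)}m(t)$. Then Markov's inequality gives $Z_t(A_t)/N_t\to0$ in probability on $\Sl$.

Theorem~\ref{t2} applies, for example, to Poissonian catalysts. Here $V\equiv0$ and $b(x)=\sum_iW(x-x_i)$, with $W\ge0$ continuous, nonzero and compactly supported. The asymptotics $F(t)\sim d\,(\max W)\,t\log t/\log\log t$ of \cite{CM} then hold almost surely for $\log N_t$.
\end{remark}

\section{Preparations}\label{s3}

In Sections~\ref{s3}--\ref{s5} the environment is fixed and $\Lambda>0$. Constants $c,C>0$ depend only on the environment and may change from line to line. Brownian motion is denoted by $X$, its expectation by $\mathbf E_x$, and its exit time from $U$ by $\tau_U$. For $R\ge2$ put
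\[
O_R=O\cap B(0,R),\qquad \beta_R=1+\sup_{B(0,R)}b\le CR^2 .
\]
Fix $B=B(0,\rho)$ with $\rho<1/2$ so small that $\overline{B(0,2\rho)}\subset O$ and $\mathbf E_0[\exp(\tau_B\sup_Bb)]<\infty$. There is $c_0>0$ with the following property.
\begin{equation}\label{minor}
\parbox{0.85\textwidth}{A particle in $B$ survives one unit of time without splitting, and ends at a position whose subprobability density is at least $c_0$ on $B$.}
\end{equation}

\subsection{Moments}

For an open $U\subseteq O_R$, let $Z^U$ be the BBM killed on leaving $U$, and let
\[
T^U_tf(x)=\mathbf E_x\big[e^{\int_0^t(b-V)(X_s)ds}f(X_t);\,t<\tau_U\big].
\]
This is a semigroup of compact self-adjoint operators on $L^2(U)$, and it maps bounded functions to functions continuous in $U$; see \cite{CZ}. Its kernel is at most $e^{\beta_Rt}$ times the Gaussian kernel. Hence
\begin{equation}\label{smooth}
\|T^U_{1/\beta_R}f\|_\infty\le R^C\|f\|_2,\qquad \operatorname{tr}T^U_{1/\beta_R}\le R^C .
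\end{equation}
For bounded $f\ge0$, the standard moment formulas are $E_x[Z^U_t(f)]=T^U_tf(x)$ and
\[
E_x[Z_t^U(f)^2]=T^U_tf^2(x)+2\int_0^tT^U_s\big[b\,(T^U_{t-s}f)^2\big](x)\,ds .
\]
Bounding one factor in each square by its supremum gives
\begin{equation}\label{mom}
E_x[Z^U_t(f)^2]\le\Big(\|f\|_\infty+2\beta_R\int_0^t\|T^U_uf\|_\infty\,du\Big)\,T^U_tf(x).
\end{equation}

\subsection{Seeds and the expected mass}

\begin{definition}\rm
A \emph{seed} of range $R$ is a triple $(U,\varphi,\lambda)$, where $U\subseteq O_R$ is open and meets $B$, $\lambda>0$, and $\varphi:U\to(0,1]$ satisfies $T_t^U\varphi=e^{\lambda t}\varphi$ for all $t$. We extend $\varphi$ by zero. The \emph{rate} of the seed is $\lambda$, and its \emph{cost} is $M=-\log\int_B\varphi\ge0$.
\end{definition}

Every seed has $\lambda\le\Lambda$. Principal eigenfunctions of bounded connected open sets containing $B$ give seeds with rates arbitrarily close to $\Lambda$. By \eqref{minor}, $m(s)\ge c_0\int_BT^U_{s-1}\varphi$, so every seed satisfies
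\begin{equation}\label{line}
F(s)\ge\lambda(s-1)-M-C,\qquad s\ge1 .
\end{equation}
The next lemma says that these lines describe $F$ up to a logarithmic error.

\begin{lemma}[Dominant seeds]\label{l1}
There are $q,\delta>0$ such that, for every large $t$, some seed of range $t^q$ has rate $\lambda(t)\ge\delta$ and cost $M(t)$ with
\begin{equation}\label{dom}
\lambda(t)\,t-M(t)\ge F(t)-C\log t .
\end{equation}
\end{lemma}

\begin{proof}
Fix $0<\delta<\delta'<\Lambda$. By \eqref{line}, $m(t)\ge e^{\delta't}$ for large $t$. Let $R=t^q$ with $q(2-p)>2$. In the Feynman--Kac formula for $m(t)$, the paths that leave $B(0,R)$ contribute at most
\begin{equation}\label{exit}
\sum_{j\ge0}2d\exp\Big(Ct(2^jR)^p-\frac{4^jR^2}{2dt}\Big)\le e^{-t}
\end{equation}
for large $t$. The other paths contribute $T^{O_R}_t1(0)$.

Expand $1$ in an orthonormal eigenbasis of $T^{O_R}$. By \eqref{smooth}, the eigenvalues at most $\delta$ together contribute at most $R^Ce^{\delta t}$. Also by \eqref{smooth}, there are at most $R^C$ other eigenvalues, and their eigenfunctions are bounded by $R^C$. So there is an eigenfunction $\psi$, with eigenvalue $\lambda>\delta$, such that
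\begin{equation}\label{one}
e^{\lambda t}\,|\psi(0)|/\|\psi\|_\infty\ge R^{-C}m(t).
\end{equation}

The process $e^{-\lambda s+\int_0^s(b-V)(X_u)du}\psi(X_s)\one_{\{s<\tau_{O_R}\}}$ is a right-continuous martingale, bounded on bounded time intervals. Stop it on leaving $B(0,r)$, where $r\le\rho$. The exit point is uniform on the sphere and independent of the exit time. By the choice of $\rho$, $|\psi(0)|$ is therefore at most $C$ times the mean of $|\psi|$ on that sphere. Integrating over $r$ gives $|\psi(0)|\le C\int_B|\psi|$. After changing the sign of $\psi$ if necessary, $|\psi(0)|\le C\int_B\psi^+$.

Let $U=\{x\in O_R:\psi(x)>0\}$ and $\varphi=\psi^+/\|\psi\|_\infty$. Started in $U$, the martingale vanishes at time $\tau_U$. Optional stopping then gives $T^U_s\varphi=e^{\lambda s}\varphi$. Thus $(U,\varphi,\lambda)$ is a seed, and \eqref{one} gives \eqref{dom}.
\end{proof}

We fix such a seed for every large $t$ and call it \emph{dominant} at time $t$. From \eqref{line} and \eqref{dom} we get $F(t)/t\to\Lambda$ and
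\begin{equation}\label{tang}
F(s)-F(t)\ge\lambda(t)(s-t-1)-C\log t,\qquad s\ge1 .
\end{equation}

\begin{lemma}[Rate and cost]\label{l2}
(a) If $F$ is regularly varying of index $\alpha\ge1$, then $\lambda(t)\sim\alpha F(t)/t$ and $M(t)=(\alpha-1+o(1))F(t)$.

(b) If $b$ is bounded, then $D(t)=o(t)$, $\lambda(t)\to\Lambda$, and
\begin{gather}
(\Lambda-\lambda(t))\,t+M(t)=D(t)+O(\log t),\label{def}\\
-C\log s'\le D(s')-D(s)\le\Lambda(s'-s)+C\log s',\qquad 0\le s\le s',\ s'\ge2 .\label{reg}
\end{gather}
In particular $L(t)\le D(t)+C\log t$. If $D$ is regularly varying of index $\gamma\in(0,1]$, then $M(t)=(1-\gamma+o(1))D(t)$.
\end{lemma}

\begin{proof}
(a) Take $s=(1\pm\varepsilon)t$ in \eqref{tang}, divide by $F(t)$, and let $t\to\infty$ and then $\varepsilon\to0$. This gives the rate. The cost follows from \eqref{line} with $s=t$, together with \eqref{dom}.

(b) Now $\lambda(t)\le\Lambda<\infty$, so \eqref{def} follows from \eqref{line} and \eqref{dom}. Both terms on its left are nonnegative. Hence $D(t)\ge-C\log t$ and $\lambda(t)\to\Lambda$.

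For large $s$, the two bounds in \eqref{reg} are \eqref{tang} with the dominant seeds at times $s'$ and $s$ respectively. For bounded $s$ they follow from $D(s')\ge-C\log s'$ and $\inf F>-\infty$. Since $F(2t)-2F(t)=2D(t)-D(2t)$, the bound on $L$ follows.

Finally, \eqref{tang} gives $D(s)-D(t)\le(\Lambda-\lambda(t))(s-t)+C\log t$. As in (a), regular variation yields $(\Lambda-\lambda(t))t\sim\gamma D(t)$. Now use \eqref{def}.
\end{proof}

\subsection{Local survival}

For $x\ge0$ define the stopping time
\[
\sigma(x)=\inf\{n\in\{0,1,2,\dots\}:Z_n(B)\ge e^x\}.
\]

\begin{lemma}\label{l3}
For every $x$, $P(\sigma(x)<\infty)>0$. Almost surely on $\Sl$, all the times $\sigma(x)$ are finite.
\end{lemma}

\begin{proof}
Since $\Lambda>0$, the set $O\cap\{b>0\}$ has positive measure. Let $A\subset O$ be compact. Choose a connected open set with compact closure in $O$ that contains $A$, $\overline B$ and a part of $\{b>0\}$ of positive measure. Inside this set, a particle from $A$ can produce at least $e^x$ descendants by time $1$, all of which then stay in $B$ during $[1,2]$. The probability of this is bounded below uniformly over $A$. Apply the strong Markov property at successive visits to $A$ that are at least two time units apart, and use the conditional Borel--Cantelli lemma. Then exhaust $O$ by compact sets.
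\end{proof}

\section{Colonizing a seed}\label{s4}

The key lemma says that slightly more than $e^M$ particles in $B$ suffice to colonize a seed of cost $M$. After that, the total mass and the mass returning to $B$ both grow at rate $\lambda$. The mass in $B$ pays the cost twice, but the number of particles needed is still $e^M$ and not $e^{2M}$. This is essential for the optimal constants.

\begin{lemma}[Colonization]\label{l4}
Consider a seed of range $R$, rate $\lambda$ and cost $M$. Let $x\ge0$ and $\sigma=\sigma(x)$. On $\{\sigma<\infty\}$,
\begin{equation}\label{col1}
P\big(N_{\sigma+1+r}<c\,e^{x-M+\lambda r}\text{ for some }r\ge0\mid\mathcal F_\sigma\big)\le R^C(1+1/\lambda)\,e^{M-x},
\end{equation}
and, for each integer $r\ge M/\lambda$,
\begin{equation}\label{col2}
P\big(Z_{\sigma+1+r}(B)<R^{-C}e^{x-2M+\lambda r}\mid\mathcal F_\sigma\big)\le R^C(1+r)\,e^{M-x}.
\end{equation}
\end{lemma}

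\begin{proof}
We work conditionally on $\mathcal F_\sigma$ and write $T=T^U$. Among the particles in $B$ at time $\sigma$, keep those that survive the next unit of time without splitting and end in $U$. Let $Z'_r$ consist of their descendants at time $\sigma+1+r$ whose ancestral lines have stayed in $U$ since time $\sigma+1$.

For $0\le f\le1$, the variable $Z'_r(f)$ is a sum of independent terms, one for each particle in $B$ at time $\sigma$. By \eqref{minor} and \eqref{mom},
\begin{equation}\label{mv}
E[Z'_r(f)]\ge c_0e^x\int_BT_rf,\qquad
\operatorname{Var}Z'_r(f)\le\Big(1+2\beta_R\int_0^r\|T_uf\|_\infty du\Big)E[Z_r'(f)].
\end{equation}

First take $f=\varphi$. Then $W_r=e^{-\lambda r}Z'_r(\varphi)$ is a right-continuous martingale. Its mean is $w\ge c_0e^{x-M}$, and its variance is at most $(1+2\beta_R/\lambda)w$. By Doob's inequality,
\[
P\Big(\inf_{r\ge0}W_r\le w/2\Big)\le4(1+2\beta_R/\lambda)/w .
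\]
Since $N_{\sigma+1+r}\ge e^{\lambda r}W_r$, this proves \eqref{col1}.

Next take $f=\one_{B\cap U}$ and put $g(u)=\langle f,T_uf\rangle$. For $h\in L^2(U)$, the Cauchy--Schwarz inequality gives $(T_uh)^2\le T_u\varphi\cdot T_u(h^2/\varphi)$. Integrating and using symmetry gives $\|T_uh\|_2\le e^{\lambda u}\|h\|_2$. So $g(u)=\int e^{zu}\pi(dz)$ for a positive measure $\pi$ on $(-\infty,\lambda]$. Moreover,
\[
\pi(\{\lambda\})\ge\langle f,\varphi\rangle^2/\|\varphi\|_2^2\ge R^{-C}e^{-2M}.
\]
Hence $g$ is convex, $g(0)\le1$, and
\begin{equation}\label{g}
g(r)\ge R^{-C}e^{\lambda r-2M},\qquad g(2r)\le e^{\lambda r}g(r).
\end{equation}
Put $G=(e^{\lambda r}g(r))^{1/2}$. Since $\lambda r\ge M$, we have $G\ge R^{-C}$. For $u\le1/\beta_R$ we have $\|T_uf\|_\infty\le e$. For $1/\beta_R\le u\le r$, \eqref{smooth} and convexity give
\[
\|T_uf\|_\infty\le R^C g(2u-2/\beta_R)^{1/2}\le R^C\max\{1,g(2r)\}^{1/2}\le R^CG .
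\]
By \eqref{mv} and \eqref{g},
\[
\frac{\operatorname{Var}Z'_r(f)}{E[Z'_r(f)]^2}\le\frac{R^C(1+r)\,G}{e^xg(r)}\le R^C(1+r)\,e^{M-x}.
\]
Chebyshev's inequality and the first bound in \eqref{g} prove \eqref{col2}.
\end{proof}

We apply the lemma to the dominant seeds. Put
\[
x(u)=M(u)+C_1\log u,
\]
with $C_1$ a sufficiently large constant. For large $u$ and $x\ge x(u)$, \eqref{col1} shows that outside an event of probability $u^{-2}$,
\begin{equation}\label{A}
\log N_t\ge x-M(u)+\lambda(u)\big(t-\sigma(x)-1\big)-C\quad\text{for all }t\ge\sigma(x)+1 .
\end{equation}
Now let $y\ge0$ satisfy $y+M(u)\le\lambda(u)u^2$. Use \eqref{col2} with $x=x(u)$ and $r=\lceil(y+M(u))/\lambda(u)\rceil$. Outside an event of probability $u^{-2}$,
\begin{equation}\label{B}
\sigma(y)\le\sigma(x(u))+2+\frac{y+M(u)}{\lambda(u)} .
\end{equation}

\begin{lemma}[A first bound]\label{l5}
We have $P(\Sl)>0$, and $\limsup_{x\to\infty}\sigma(x)/x\le1/\Lambda$ almost surely on $\Sl$.
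\end{lemma}

\begin{proof}
Fix a seed of rate $\lambda$. Apply \eqref{col2} with $x=j^2$ and $r=\lceil(2j+1+2M+C\log R)/\lambda\rceil$. On $\{\sigma(j^2)<\infty\}$, outside an event of conditional probability $O(je^{-j^2})$,
\[
\sigma((j+1)^2)\le\sigma(j^2)+(2j+1)/\lambda+O(1).
\]
These probabilities are summable. By Lemma~\ref{l3}, all the $\sigma(j^2)$ are therefore finite with positive probability, and this implies $\Sl$. By Lemma~\ref{l3} and the Borel--Cantelli lemma, $\sigma(j^2)\le j^2/\lambda+O(j)$ almost surely on $\Sl$. Use the monotonicity of $\sigma$ and let $\lambda\uparrow\Lambda$.
\end{proof}

\section{Proofs of Theorems~\ref{t1} and~\ref{t2}}\label{s5}

\subsection{Proof of the upper bounds}

Let $R=n^q$. The expected number of lines of descent that reach $\partial B(0,R)$ by time $n$ is at most $2d\exp(CnR^p-R^2/(2dn))$, which is summable in $n$. The expected number of splittings of $Z^{O_R}$ by time $n$ is at most $\beta_R\int_0^nm(s)ds$. By Markov's inequality and the Borel--Cantelli lemma, almost surely for all large $t$,
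\[
\log N_t\le\sup_{s\le t+1}F(s)+C\log t .
\]
If $b$ is bounded, the supremum is at most $F(t)+C\log t$ by \eqref{reg}. If $F$ is regularly varying of index $\alpha\ge1$, the supremum is $(1+o(1))F(t)$. This gives the upper bounds on $N_t$ in both theorems.

\subsection{Proof of the lower bound in Theorem~\ref{t1}}

All statements below hold almost surely on $\Sl$.

\medskip\noindent\textbf{Part 1: Growth near the origin.} For an integer $y$ put $u=y/(2\Lambda)$. By the Borel--Cantelli lemma, \eqref{B} holds for all large $y$. By Lemma~\ref{l5}, $\Lambda\sigma(x(u))\le(1+o(1))M(u)+C\log u$. Also,
\[
\Lambda\,\frac{y+M(u)}{\lambda(u)}-y=\frac{\Lambda}{\lambda(u)}\big[M(u)+2(\Lambda-\lambda(u))u\big].
\]
Adding these and using $\lambda(u)\to\Lambda$ and \eqref{def}, we obtain
\begin{equation}\label{sig}
\Lambda\sigma(y)-y\le(2+o(1))\,D\Big(\frac y{2\Lambda}\Big)+C\log y .
\end{equation}

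\noindent\textbf{Part 2: Growth in the dominant seed.} For an integer $n$ put $y_n=\lceil x(n)\rceil$. Then $y_n\to\infty$ and $y_n=o(n)$, so $\sigma(y_n)=o(n)$. By the Borel--Cantelli lemma, \eqref{A} holds with $u=n$ and $x=y_n$ for all large $n$.

Let $t\in[n,n+1]$. By \eqref{reg}, $F(t)\le F(n)+C\log n$. Using also \eqref{dom}, $\lambda(n)\le\Lambda$ and \eqref{sig}, we get
\begin{equation}\label{err}
F(t)-\log N_t\le\Lambda\sigma(y_n)-y_n+C\log t\le(2+o(1))\,D\Big(\frac{y_n}{2\Lambda}\Big)+C\log t .
\end{equation}
It remains to bound $y_n$. By \eqref{line} and \eqref{dom},
\[
F(2t)\ge2\big(\lambda(n)n-M(n)\big)+M(n)-C\ge2F(t)+M(n)-C\log t .
\]
Hence $y_n\le L(t)+C\log t$, and \eqref{main} follows from \eqref{err} and \eqref{reg}. Since $D(s)=o(s)$ and $L(t)\le D(t)+C\log t$, \eqref{second} follows as well.

If $D$ is regularly varying, Lemma~\ref{l2} gives $y_n\le(1-\gamma+\varepsilon)D(t)$ for every $\varepsilon>0$ and large $t$. Then \eqref{err} and \eqref{reg} give \eqref{third}. \qed

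\subsection{Proof of the lower bound in Theorem~\ref{t2}}

Here the dominant seeds are colonized one after another. For $\xi\in(0,1)$ define
\begin{equation}\label{theta}
\theta(\xi)=\frac{(\alpha-1)(1+\xi^\alpha)}{\alpha\,\xi^{\alpha-1}(1-\xi)} .
\end{equation}
Fix $\xi$ and an integer $k\ge1$. Write $\theta=\theta(\xi)$ and $u_j=\xi^{-j/k}$. By Lemma~\ref{l2}(a),
\[
\frac{x(u_{j+k})+M(u_j)}{\lambda(u_j)}=\Big(\frac{(\alpha-1)(1+\xi^{-\alpha})}{\alpha}+o(1)\Big)u_j=(\theta+o(1))(u_{j+k}-u_j).
\]
Almost surely, \eqref{B} holds with $u=u_j$ and $y=x(u_{j+k})$ for all large $j$. On $\Sl$ all the stopping times are finite, so summing along each residue class modulo $k$ gives $\sigma(x(u_j))\le(\theta+o(1))u_j$.

Almost surely, \eqref{A} also holds with $u=u_j$ and $x=x(u_j)$ for all large $j$. Fix $\zeta>0$ with $\theta\zeta<1$. Given $t$, choose $j$ with $\zeta\xi^{1/k}<u_j/t\le\zeta$. Then
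\[
\log N_t\ge\lambda(u_j)\big(t-(\theta+o(1))u_j\big)-C\ge\big(\alpha(\zeta\xi^{1/k})^{\alpha-1}(1-\theta\zeta)-o(1)\big)F(t).
\]
Let $k\to\infty$. If $\alpha=1$, then $\theta=0$ and the constant is $1$. If $\alpha>1$, take
\[
\zeta=\frac{\alpha-1}{\alpha\theta}=\frac{\xi^{\alpha-1}(1-\xi)}{1+\xi^\alpha}.
\]
The constant is then $\zeta^{\alpha-1}$, and optimizing over $\xi$ gives $\kappa(\alpha)$. \qed

\section{Proof of Theorem~\ref{t3}}\label{s6}

We place islands behind high walls, so that the whole cost of a seed must be paid at once.

\medskip\noindent\textbf{Part 1: The environment.} Let $\Phi(u)=u^\alpha$ in case (a), and $\Phi(u)=\Lambda u-u^\gamma$ in case (b). Put $\mu(u)=u\Phi'(u)-\Phi(u)$, which equals $(\alpha-1)u^\alpha$ and $(1-\gamma)u^\gamma$ respectively. By convexity,
\[
\Phi(t)=\max_{u>0}\big(\Phi'(u)t-\mu(u)\big).
\]
For $k\ge k_0$ let
\[
u_k=e^{\sqrt k},\qquad\lambda_k=\Phi'(u_k),\qquad\mu_k=\mu(u_k),\qquad r_k=10k+\lambda_k^{1/p}.
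\]
In case (a) we fix $p$ with $2(\alpha-1)/(\alpha+1)<p<2$, and in case (b) we take $p=1$. The integer $k_0$ is large, and the constants in Parts 1 and 2 do not depend on it. In particular $c\le\lambda_k\le\mu_k$ and $u_k\le\mu_k^C$.

Let $O=\R^d$ and $z_k=(r_k,0,\dots,0)$. The $k$th \emph{island} is $A_k=\overline{B(z_k,1)}$. Its \emph{wall} is $\{1<|x-z_k|<2\}$. Set $V=\mu_k^2/2$ on the $k$th wall, and $V=0$ off the walls. Set $b=b_k$ on $A_k$, and $b=0$ off the islands. We choose $b_k$ so that the top of the spectrum of
\[
H_k=\tfrac12\Delta-V+b_k\one_{A_k}
\]
on $\R^d$ equals $\lambda_k$. This top depends continuously on $b_k\ge0$ and lies in $[b_k-\lambda_*,b_k]$, so there is such a $b_k$ in $[\lambda_k,\lambda_k+\lambda_*]$. Thus \eqref{growth} holds, and $b$ is bounded in case (b).

The essential spectrum of $H_k$ lies in $(-\infty,0]$. So $\lambda_k$ is an eigenvalue with a positive eigenfunction $\psi_k$ that vanishes at infinity. We normalize $\max\psi_k=1$. By the maximum principle, the maximum is attained in $A_k$. We claim that
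\begin{equation}\label{psi}
\min_{A_k}\psi_k\ge\mu_k^{-C},\qquad\psi_k(0)\ge e^{-\mu_k-\varepsilon_k},\qquad\text{where }\varepsilon_k=C\big(\log\mu_k+r_k\sqrt{\lambda_k}\big).
\end{equation}
Write $\frac12\Delta\psi_k=Q\psi_k$. Harnack's inequality holds with a dimensional constant on any ball of radius at most $Q_0^{-1/2}$, provided $|Q|\le Q_0$ on the doubled ball. We have $|Q|\le\lambda_*$ in $A_k$ and $|Q|\le\mu_k^2$ near $A_k$. Hence a chain of $O(\log\mu_k)$ such balls joins any point of $A_k$ to $z_k$. This gives the first bound.

Let $\varrho=|x-z_k|$ and $\mu'=\mu_k+d+1$. On $\{1<\varrho<3\}$, the function $h=e^{-\mu'\varrho}-e^{-3\mu'}$ satisfies $\frac12\Delta h\ge(V+\lambda_k)h$. By comparison, $\psi_k\ge\mu_k^{-C}e^{-\mu_k}$ on $\{\varrho=2\}$. Since $d\ge2$, a chain of $O(\log\mu_k+r_k\sqrt{\lambda_k})$ Harnack balls joins this sphere to the origin and avoids the other walls and islands. This proves \eqref{psi}.

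It follows that, for all $k$ and $t$,
\begin{equation}\label{Flow}
F(t)\ge\lambda_kt-\mu_k-\varepsilon_k .
\end{equation}
In case (a), $\varepsilon_k=o(\mu_k)$ by the choice of $p$. In case (b), $\varepsilon_k=O(\log^2u_k)$.

Finally, a Brownian motion killed at rate $V$ crosses the $k$th wall, in either direction, with probability at most $Ce^{-\mu_k}$. For the inward direction use $h=\cosh(\mu_k(2-\varrho))$, extended as a constant to $\varrho\ge2$. For the outward direction use $h=\cosh((\mu_k-d)(\varrho-1))$, extended as a constant to $\varrho\le1$. In each case $\frac12\Delta h\le Vh$, and optional stopping gives the bound.

\medskip\noindent\textbf{Part 2: A truncated first moment.}

\begin{lemma}\label{l6}
Let $t_k\ge0$. Let $\ell$ be a convex function on $[0,\infty)$ whose slope at infinity exceeds $\lambda_k+1/u_k$ for every $k$. Suppose that, for some $\eta'>0$ and all large $k$,
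\begin{equation}\label{star}
(\lambda_k+1/u_k)\,r\le\ell(t_k+r)-\ell(t_k)+(2-\eta')\mu_k\qquad\text{for all }r\ge0 .
\end{equation}
Start the BBM at the origin at time $s_0$, and remove each particle that hits an island $A_k$ before time $t_k$. The following hold for all large $s_0$.

(i) The expected number of particles removed at $A_k$ is at most $Ce^{\ell(t_k)-\mu_k}\one_{\{t_k>s_0\}}$.

(ii) One plus the expected number of splittings by time $t\ge s_0$ is at most
\[
Ct\,e^{\ell(t)}+Ct\sum_{k:\,t_k\le t}\mu_k^C\,e^{\ell(t_k)-\mu_k+\lambda_k(t-t_k)} .
\]
\end{lemma}

\begin{proof}
A line of descent \emph{arrives} at $A_k$ when it hits $A_k$ and the last island it visited, if any, was a different one. Let $\nu_k(t)$ be the expected number of arrivals at $A_k$ by time $t$, including those that cause a removal.

We regard a splitting as the birth of one new particle. Each arrival at $A_k$ that causes no removal starts a family, whose lines we stop at their next arrival. The mean of this family is dominated by the semigroup of $H_k$, and $\one_{A_k}\le\mu_k^C\psi_k$. So the expected number of its members up to age $r$ is at most $\mu_k^Ce^{\lambda_kr}$. Let $n_k(t)$ be the expected number of members of all these families by time $t$. Integration by parts gives
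\begin{equation}\label{nk}
n_k(t)\le\mu_k^C\,\one_{\{t_k\le t\}}\Big[\nu_k(t)+\int_{t_k\vee s_0}^te^{\lambda_k(t-s)}\nu_k(s)\,ds\Big].
\end{equation}
Each member starts in $A_k$ and must cross two walls to arrive at another island. Therefore
\[
\nu_j(t)\le Ce^{-\mu_j}Y(t),\qquad\text{where }Y(t)=1+\sum_ke^{-\mu_k}n_k(t).
\]
Combining the two bounds,
\begin{equation}\label{ren}
Y(t)\le1+\sum_{k:\,t_k\le t}\mu_k^Ce^{-2\mu_k}\Big[Y(t)+\int_{t_k\vee s_0}^te^{\lambda_k(t-s)}Y(s)\,ds\Big].
\end{equation}

We check that $2e^{\ell}$ satisfies the reverse inequality. Consider
\[
I_k=\int_{t_k\vee s_0}^te^{\lambda_k(t-s)-\ell(t)+\ell(s)}\,ds .
\]
By convexity, $\ell(t)-\ell(s)\ge\ell(t_k+t-s)-\ell(t_k)$ for $s\ge t_k$. So \eqref{star} gives $I_k\le u_ke^{(2-\eta')\mu_k}$ for large $k$. Choose $k_1$ so that $\sum_{k\ge k_1}\mu_k^Ce^{-2\mu_k}(1+I_k)\le1/4$.

Next take $s_0$ so large that, on $[s_0,\infty)$, we have $\ell\ge0$ and $\ell'\ge\lambda_k+1/u_k$ for all $k<k_1$. For these $k$ we have $I_k\le u_k$, so their terms sum to at most $1/4$ because $k_0$ is large. This proves the reverse inequality.

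The derivation of \eqref{ren} also bounds the contribution of lines with at most $n+1$ arrivals in terms of that of lines with at most $n$. Induction on $n$ and monotone convergence give $Y\le2e^\ell$ on $[s_0,\infty)$. Now (i) follows from the bound on $\nu_k(t_k)$. For (ii), insert the bound on $\nu_k$ into \eqref{nk}, and note that the convex function $s\mapsto\ell(s)+\lambda_k(t-s)$ is maximal at an endpoint of $[t_k,t]$.
\end{proof}

\noindent\textbf{Part 3: The expected mass.} Fix a small $\eta>0$. From now on, constants may depend on $\eta$. Take $t_k=0$, so that no particle is removed, and
\begin{equation}\label{ell}
\ell(s)=2(1+\eta)(s/2)^\alpha\ \text{ in case (a)},\qquad\ell(s)=\Lambda s-2(1-\eta)(s/2)^\gamma\ \text{ in case (b)}.
\end{equation}
The supremum over $r\ge0$ of $(\lambda_k+1/u_k)r-\ell(r)$ is asymptotic to $2(1+\eta)^{-1/(\alpha-1)}\mu_k$ and $2(1-\eta)^{1/(1-\gamma)}\mu_k$ respectively. So \eqref{star} holds. Since $\mu_k^Ce^{-\eta\mu_k}$ is summable, Lemma~\ref{l6}(ii) gives
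\[
F(t-s_0)\le C\log t+\max\big\{\ell(t),\,(1-\eta)\Phi\big(t/(1-\eta)\big)\big\}.
\]
For small $\eta$ we have $\ell\le\Phi$. Let $\eta\to0$. For the reverse bound use \eqref{Flow} with $u_k\le t<u_{k+1}$, noting that $u_{k+1}/u_k\to1$. We obtain $F(t)\sim t^\alpha$ in case (a), and $\Lambda t-F(t)\sim t^\gamma$ in case (b). In case (b) the parameter $\Lambda$ is therefore the one defined in Section~1.

\medskip\noindent\textbf{Part 4: The mass.} Suppose that Lemma~\ref{l6} applies, that $t_k\to\infty$, and that $\sum_k\mu_k^Ce^{\ell(t_k)-\mu_k}<\infty$ for every $C$. By (i), the probability of any removal tends to zero as $s_0\to\infty$. Apply (ii), Markov's inequality and the Borel--Cantelli lemma. Almost surely there is an $s_0$ such that, for all large $t$,
\begin{equation}\label{up}
\log N_t\le C\log t+\max\Big\{\ell(t'),\ \sup_k\lambda_k(t'-t_k)\Big\},\qquad t'=t+s_0+1 .
\end{equation}
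The shift from $t$ to $t'$ is negligible in both cases.

\emph{Case (a).} Let $\theta$ be the minimum over $\xi$ of \eqref{theta}. Then
\begin{equation}\label{thin}
\theta\,\Phi'(u)(v-u)\le\mu(u)+\mu(v)\qquad\text{for }v\ge u>0,
\end{equation}
with equality when $u/v$ is the minimizing $\xi$. Put
\[
\theta'=(1-2\eta)\theta,\qquad t_k=\theta'u_k,\qquad\ell(s)=(1-\eta)\mu(s/\theta').
\]
Write $r=\theta'(v-u_k)$. For large $k$, \eqref{thin} gives
\[
(\lambda_k+1/u_k)r\le(1-\eta)(\mu_k+\mu(v))=\ell(t_k+r)-\ell(t_k)+(2-2\eta)\mu_k .
\]
So \eqref{star} holds. Also $\ell(t_k)-\mu_k=-\eta\mu_k$, so \eqref{up} applies. Now
\[
\sup_k\lambda_k(t-t_k)\le\sup_{u>0}\Phi'(u)(t-\theta'u)=\Big(\frac{\alpha-1}{\alpha\theta'}\Big)^{\alpha-1}t^\alpha .
\]
The equality case of \eqref{thin}, with $v=t/\theta'$, shows that $\ell(t)$ is at most $(1-\eta)/(1-2\eta)$ times the right side. Letting $\eta\to0$ gives $\limsup t^{-\alpha}\log N_t\le\kappa(\alpha)$. Theorem~\ref{t2} gives the matching lower bound on $\Sl$.

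\emph{Case (b).} Take $\ell$ as in \eqref{ell}. By convexity, \eqref{star} holds for any $t_k\ge0$. Define $t_k$ by $\ell(t_k)=\mu_k-k$. Since $\log\mu_k=O(\sqrt k)$, \eqref{up} applies. With $K=K(\gamma,\Lambda)$ we have $\Lambda t_k=\mu_k+(1-\eta+o(1))Ku_k^{\gamma^2}$. Also $(\Lambda-\lambda_k)t_k=O(u_k^{2\gamma-1})=o(u_k^{\gamma^2})$. Hence, for all $k$,
\[
\lambda_k(t-t_k)\le\lambda_kt-\mu_k-(1-2\eta)Ku_k^{\gamma^2}+C .
\]
If $u_k\ge(1-\eta)t$ and $t$ is large, \eqref{Flow} bounds the right side by $F(t)-(1-3\eta)K((1-\eta)t)^{\gamma^2}$. If $u_k<(1-\eta)t$, the strict convexity of $\Phi$ gives $\lambda_kt-\mu_k\le\Lambda t-(1+c)t^\gamma$, which is at most $F(t)-ct^\gamma/2$ for large $t$. A bound of the same form holds for $\ell(t)$. Letting $\eta\to0$ in \eqref{up} gives
\[
\liminf_{t\to\infty}t^{-\gamma^2}\big(F(t)-\log N_t\big)\ge K .
\]
Since $D(D(t))\sim t^{\gamma^2}$, Theorem~\ref{t1} completes the proof. \qed

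\section{Proof of Theorem~\ref{t4}}\label{s7}

\subsection{Survival and local survival}

We use a stationary form of the symmetry argument of Brezis and Oswald \cite{BO}. Let $u(x)=P^\omega_x(S)$ and $v(x)=P_x^\omega(\Sl)$, both extended by zero off $O$. These are stationary fields with $v\le u$. Let $P_t$ be the semigroup of Brownian motion killed at rate $b+V$ and on leaving $O$. Conditioning on the first splitting shows that $w=u$ and $w=v$ both satisfy
\[
w=P_tw+\int_0^tP_s[b(2w-w^2)]\,ds .
\]
With $\mathcal G=\int_0^\infty e^{-t}P_t\,dt$, this becomes
\begin{equation}\label{fix}
w=\mathcal Gf_w,\qquad f_w=w+b(2w-w^2).
\end{equation}
The kernel of $\mathcal G$ is symmetric and covariant under translations. By stationarity and Tonelli's theorem,
\[
\mathbb E[f_u(0)\,\mathcal Gf_v(0)]=\mathbb E[f_v(0)\,\mathcal Gf_u(0)].
\]
By \eqref{fix}, and since $\mathbb E[b(0)]<\infty$, this says that $\mathbb E[(buv(u-v))(0)]=0$. So almost surely, $buv(u-v)=0$ Lebesgue-almost everywhere.

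Consider a component of $O$ with $\Lambda>0$. There $v>0$ by Lemma~\ref{l5}, and $b>0$ on a set of positive measure. So $u-v$ vanishes at some point of the component. By \eqref{fix}, $u-v=\mathcal G(f_u-f_v)$ with $f_u\ge f_v$, and the kernel of $\mathcal G$ is positive on the component. Therefore $u=v$ throughout the component. This proves (a).

\subsection{Hard obstacles}

Suppose that $O$ has an unbounded component. By \cite{MR}, it is almost surely unique. By the Harris--FKG inequality, any given ball lies in it with positive probability. By ergodicity, it contains arbitrarily large balls. So $\Lambda=\beta$ in this component, and $P^\omega(S)>0$ when it contains the origin.

Here $e^{-D(t)}$ is the probability that one Brownian particle avoids the traps up to time $t$. This is at most its survival probability in the soft potential $\sum_i\one_{B(x_i,a)}$. By \cite[Theorem 4.5.1]{S98}, the latter is $\exp(-(c(d,\nu)+o(1))t/(\log t)^{2/d})$ almost surely. Hence
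\begin{equation}\label{Dlow}
D(t)\ge(c(d,\nu)-o(1))\,t/(\log t)^{2/d}.
\end{equation}
In particular $D(t)/\log t\to\infty$. The first claim of (b) now follows from \eqref{second} and part (a).

For \eqref{hard} we need the reverse of \eqref{Dlow} when $a$ is small. This single-particle estimate goes back to Sznitman \cite{S93}, and we include the short argument. Tile $\R^d$ by cubes of side $h$, and let $a\le a_0:=h/2$. Call a cube \emph{open} if no Poisson point lies within distance $a$ of it. This site percolation has a fixed range of dependence, and a cube is closed with probability at most $\nu(2h)^d$.

Fix $h$ small. By the Peierls argument there is an infinite open cluster, and it lies in the unbounded component of $O$. Moreover, almost surely for large $n$, every $*$-connected closed cluster meeting $B(0,2n)$ has diameter at most $C\log n$. Take two open cubes in $B(0,n)$ whose open clusters have diameter at least $(\log n)^2$. No such closed cluster encloses either of them. Join them by a shortest lattice path, and go around each closed cluster along its exterior $*$-boundary, which is open and connected \cite{T}. This gives an open path of length at most $n(\log n)^C$.

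Fix $\varepsilon\in(0,1)$ and put $\rho_n=(1-\varepsilon)(d\log n/(\nu\omega_d))^{1/d}$. For the center $z$ of a cube, consider the event that $B(z,\rho_n)$ is free of traps and that the cube of $z$ is joined by an open path to distance $(\log n)^2$. By the Harris--FKG inequality, its probability is at least
\[
c\exp\big(-\nu\omega_d(\rho_n+a)^d\big)\ge n^{-d+\varepsilon}
\]
for large $n$. We can choose $n^d(\log n)^{-C}$ centers in $B(0,n)$ for which these events are independent. So almost surely, for all large $n$, one of them occurs.

Take $n=\lfloor t^{1-\varepsilon}\rfloor$. With a probability that does not depend on $t$, the particle reaches a fixed cube of the infinite open cluster. It can then follow the open path to $z$, one cube per unit of time, with probability at least $c$ per cube. Finally, it stays in $B(z,\rho_n)$ until time $t$ with probability at least $c\,e^{-\lambda_*t/\rho_n^2}$. Hence
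\[
D(t)\le n(\log n)^C+\lambda_*t/\rho_n^2
\]
for large $t$. Letting $\varepsilon\to0$ gives equality in \eqref{Dlow}, and \eqref{hard} follows. \qed

\section{Further problems}\label{s8}

\noindent\textbf{Problem 1: Hard obstacles up to the percolation threshold.} The first claim of Theorem~\ref{t4}(b) holds whenever the vacant set percolates, but we have identified the constant only for $a\le a_0$. What remains is a question about a single particle. It would be settled by nearly linear bounds on distances inside the vacant set.

\medskip\noindent\textbf{Problem 2: The case $d=1$.} Theorems~\ref{t1} and~\ref{t2} hold on the line, but the construction in Theorem~\ref{t3} needs paths that go around the islands. What are the optimal constants when $d=1$?

\medskip\noindent\textbf{Problem 3: Location of the mass.} Remark~2 transfers concentration of the mean to the population when this concentration is exponential on the scale $L(t)$. We have not treated finer localization. In which environments is $Z_t/N_t$ close to its linear counterpart $E[Z_t]/E[N_t]$?

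\medskip\noindent\textbf{Problem 4: Nonsymmetric motions.} Self-adjointness enters Lemmas~\ref{l1} and~\ref{l4}. Does \eqref{second} hold for a diffusion with a bounded divergence-free drift?

\begin{thebibliography}{99}
\bibitem{BBHHR} J. Berestycki, \'E. Brunet, J. W. Harris, S. C. Harris and M. I. Roberts. Growth rates of the population in a branching Brownian motion with an inhomogeneous breeding potential. \emph{Stochastic Process. Appl.} 125 (2015), 2096--2145.
\bibitem{BO} H. Brezis and L. Oswald. Remarks on sublinear elliptic equations. \emph{Nonlinear Anal.} 10 (1986), 55--64.
\bibitem{CM} R. Carmona and S. A. Molchanov. Stationary parabolic Anderson model and intermittency. \emph{Probab. Theory Related Fields} 102 (1995), 433--453.
\bibitem{CZ} K. L. Chung and Z. Zhao. \emph{From Brownian Motion to Schr\"odinger's Equation}. Springer, 1995.
\bibitem{CP} F. Comets and S. Popov. Shape and local growth for multidimensional branching random walks in random environment. \emph{ALEA} 3 (2007), 273--299.
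\bibitem{E08} J. Engl\"ander. Quenched law of large numbers for branching Brownian motion in a random medium. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 44 (2008), 490--518.
\bibitem{EHK} J. Engl\"ander, S. C. Harris and A. E. Kyprianou. Strong law of large numbers for branching diffusions. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 46 (2010), 279--298.
\bibitem{EK} J. Engl\"ander and A. E. Kyprianou. Local extinction versus local exponential growth for spatial branching processes. \emph{Ann. Probab.} 32 (2004), 78--99.
\bibitem{K} W. K\"onig. Branching random walks in random environment: a survey. arXiv:2010.06942.
\bibitem{MR} R. Meester and R. Roy. Uniqueness of unbounded occupied and vacant components in Boolean models. \emph{Ann. Appl. Probab.} 4 (1994), 933--951.
\bibitem{OR} M. Ortgiese and M. I. Roberts. Intermittency for branching random walk in Pareto environment. \emph{Ann. Probab.} 44 (2016), 2198--2263.
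\bibitem{O21} M. \"Oz. Branching Brownian motion in an expanding ball and application to the mild obstacle problem. arXiv:2106.00575.
\bibitem{O23} M. \"Oz. Branching Brownian motion under soft killing. arXiv:2307.02957.
\bibitem{S93} A.-S. Sznitman. Brownian asymptotics in a Poissonian environment. \emph{Probab. Theory Related Fields} 95 (1993), 155--174.
\bibitem{S98} A.-S. Sznitman. \emph{Brownian Motion, Obstacles and Random Media}. Springer, 1998.
\bibitem{T} \'A. Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.} 141 (2013), 475--480.
\end{thebibliography}

\end{document}
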